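\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Lattice $3$-polytopes with five lattice points]
{A short classification of lattice $3$-polytopes with five lattice points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blanco and Santos classified the lattice $3$-polytopes with five lattice
points: nine classes have width two and all the others have width one.
We give a short, self-contained proof of their complete list. We encode the
five points as elements of an abelian group of rank one, where the absence of
further lattice points becomes a divisibility condition that is easy to solve.
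The same encoding proves White's theorem on empty tetrahedra by induction on
the volume, so no earlier classification is assumed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a \emph{lattice polytope} we mean the convex hull of finitely many points of
$\Z^3$. Its \emph{size} is the number of lattice points in it, and it is
\emph{empty} if all of them are vertices. Two polytopes, or two sets of points,
are \emph{$\Z$-equivalent} if an affine automorphism of $\Z^3$ takes one to the
other.

The $3$-polytopes of size four were determined by White~\cite{White}, and those
of size five by Blanco and Santos. The purpose of this paper is to give a
simpler proof of the latter result:

\begin{theorem}[Blanco and Santos {\cite[Thm.~1.1]{BS}}]
\label{thm:main}
The polytopes in Table~\ref{table} have size five, and their invariants are as
shown. Each lattice $3$-polytope of size five is $\Z$-equivalent to exactly one
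of them. Thus nine classes have width two, and the infinitely many others have
width one.
\end{theorem}

\begin{table}[ht]
\small
\begin{tabular}{|c|c|c|l|}
\hline
Signature & Volume vector & Width & $p_2,\ p_3,\ p_4$\\
\hline
$(2,2)$ & $(-1,1,1,-1,0)$ & 1 & $(0,1,0),\ (1,1,0),\ (0,0,1)$\\
\hline
$(3,2)$ & $(-a-b,a,b,1,-1)$ & 1 & $(0,1,0),\ (0,0,1),\ (a,b,1)$\\
 & $0<a\le b$, \ $\gcd(a,b)=1$ & &\\
\hline
$(2,1)$ & $(-2q,q,0,q,0)$ & 1 & $(0,0,1),\ (-1,0,0),\ (p,q,1)$\\
 & $0\le p\le q/2$, \ $\gcd(p,q)=1$ & &\\
\hline
$(3,1)$ & $(-3,1,1,1,0)$ & 1 & $(0,1,0),\ (-1,-1,0),\ (0,0,1)$\\
 & $(-9,3,3,3,0)$ & 2 & $(0,1,0),\ (-1,-1,0),\ (1,2,3)$\\
\hline
$(4,1)$ & $(-5,1,1,1,2)$ & 2 & $(0,0,1),\ (1,2,1),\ (-1,-1,-1)$\\
 & $(-7,1,1,2,3)$ & 2 & $(0,0,1),\ (1,3,1),\ (-1,-2,-1)$\\
 & $(-11,1,3,2,5)$ & 2 & $(0,0,1),\ (2,5,1),\ (-1,-2,-1)$\\
 & $(-13,3,4,1,5)$ & 2 & $(0,0,1),\ (2,5,1),\ (-1,-1,-1)$\\
 & $(-17,3,5,2,7)$ & 2 & $(0,0,1),\ (2,7,1),\ (-1,-2,-1)$\\
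 & $(-19,5,4,3,7)$ & 2 & $(0,0,1),\ (3,7,1),\ (-2,-3,-1)$\\
\cline{2-4}
 & $(-4,1,1,1,1)$ & 2 & $(0,0,1),\ (1,1,1),\ (-2,-1,-2)$\\
 & $(-20,5,5,5,5)$ & 2 & $(0,0,1),\ (2,5,1),\ (-3,-5,-2)$\\
\hline
\end{tabular}
\medskip
\caption{The lattice $3$-polytopes $\conv\{p_0,\dots,p_4\}$ of size five, with
the representatives of~\cite{BS}. In every row $p_0=(0,0,0)$ and
$p_1=(1,0,0)$.}
\label{table}
\end{table}

Throughout, a \emph{configuration} is a set $A=\{p_0,\dots,p_4\}$ of five
lattice points that affinely span $\R^3$, and
$T_i:=\conv(A\setminus\{p_i\})$. The table uses three invariants:
\begin{itemize}
\item The \emph{volume vector} $v=(v_0,\dots,v_4)$ is the affine dependence
$\sum v_ip_i=0$, $\sum v_i=0$, scaled so that $|v_i|$ is the normalized volume
of $T_i$. It is defined up to a global sign.
\item The \emph{signature} counts the positive and the negative entries of
$v$. Since at least three entries are non-zero, it is $(2,2)$, $(3,2)$,
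$(2,1)$, $(3,1)$ or $(4,1)$ for a suitable choice of sign.
\item An \emph{integer functional} is an affine map $f:\R^3\to\R$ with
$f(\Z^3)\subset\Z$. The \emph{width} of $P$ is the least length of $f(P)$ over
the non-constant ones.
\end{itemize}

Our proof works with a refinement of the volume vector. The \emph{Gale group}
of $A$ is
\[
\Gamma:=\Z^5\big/\{(f(p_0),\dots,f(p_4)) : f \text{ an integer functional}\},
\]
and the \emph{weights} $g_0,\dots,g_4\in\Gamma$ are the images of the standard
basis. Since $\sum v_if(p_i)=0$ for all $f$, there is a homomorphism
$\deg:\Gamma\to\Z$ with $\deg g_i=v_i$. We say that $g$ \emph{divides} $h$ if
$h$ lies in the subgroup $\gen g$. The signatures $(k,1)$, which account for
most of the table, are governed by the following criterion.

\begin{theorem}
\label{thm:structure}
Let $A$ be a configuration with $v_0<0$ and $v_1,\dots,v_4\ge0$. Then $\conv A$
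has size five if and only if the four weights $g_1,\dots,g_4$ satisfy:
\begin{itemize}
\item[(G)] any two of them, not both of degree zero, generate $\Gamma$;
\item[(D)] each one of positive degree divides the sum of two of the other
three.
\end{itemize}
\end{theorem}

Section~\ref{sec:prelim} collects the basic properties of $\Gamma$ and uses
them to prove White's theorem. Section~\ref{sec:structure} deduces
Theorem~\ref{thm:structure}. In Section~\ref{sec:classification} we solve
(G) and (D), and we treat the two remaining signatures directly. Beyond linear
algebra over $\Z$, the only fact on lattice polytopes that we take for granted
is that empty triangles are \emph{unimodular}: their vertices are part of an
affine basis of $\Z^3$.

\medskip

Let us compare this with earlier proofs, and say what we take from them:
\begin{itemize}
\item Blanco and Santos~\cite{BS} apply White's theorem to a large empty
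tetrahedron in $P$, as we do. They deduce that the five points lie in two or
three parallel lattice planes, and they continue in coordinates. The main cases
are settled by drawing forbidden regions in a planar section of $P$, which in
signature $(4,1)$ leaves sixteen non-symmetric candidates to be sieved. We need
neither this reduction nor the planar case studies.
Lemma~\ref{lemma:gale}(4) recovers the five-point case of their
Proposition~2.2(2), and our coordinates in signature $(2,1)$ are theirs.

\item Signature $(4,1)$ was classified before by Kasprzyk~\cite{Kasprzyk} and
Reznick~\cite{Reznick}; see those papers for previous work of Reznick, of A.~and
L.~Borisov, and of Mazur. Both first find the barycentric coordinates of the
interior point, by a computer search in~\cite{Kasprzyk} and by a case analysis
in~\cite{Reznick}. They then determine the possible lattices in a second stage.
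The numerical forms of our two conditions are due to them: pairwise coprimality
is in~\cite{Kasprzyk}, and the divisibility is \cite[Lemma~10]{Reznick}, the
closest precedent of our argument. What we add is that these conditions, when
read in $\Gamma$, are also sufficient. Solving them in $\Gamma$ finds the volumes
and the lattice together, and covers signatures $(2,1)$ and $(3,1)$ as well.

\item The group $\Gamma$ comes from the lattice version of Gale duality, which
is standard in toric geometry~\cite{AS,RT}. In signature $(4,1)$ it is the
divisor class group of a fake weighted projective space. Ghirlanda
\cite{Ghirlanda} uses this encoding to classify canonical $4$-simplices.

\item White's theorem has many proofs
\cite{BvH,KR,MS,Reznick,Scarf,Sebo}, typically through sums of fractional
parts. Ours starts from a normal form used by Scarf~\cite{Scarf}. We do not
know an earlier source for the induction that follows it.
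\end{itemize}

\section{Preliminaries on Gale groups and empty tetrahedra}
\label{sec:prelim}

\subsection{The Gale group}

By definition, for integers $m_0,\dots,m_4$,
\begin{equation}
\label{eq:relation}
\textstyle\sum m_ig_i=0
\iff \text{some integer functional has $f(p_i)=m_i$ for all $i$.}
\end{equation}
In particular $g_0+\dots+g_4=0$. If $p_0$ is the origin, then $\Gamma$ is
generated by $g_1,\dots,g_4$, subject only to the three relations given by the
coordinates $x$, $y$ and $z$.

\begin{lemma}
\label{lemma:gale}
Let $A$ be a configuration.
\begin{enumerate}
\item The group $\Gamma$ and its elements $g_1,\dots,g_4$ determine $A$ up to
$\Z$-equivalence.
\item If $v_i\ne0$, then $\Gamma/\gen{g_i}$ has order $|v_i|$.
\item The weights of two points generate $\Gamma$ if and only if the other three
points are the vertices of an empty triangle.
\item If $\gcd(v)=1$, then $\deg:\Gamma\to\Z$ is an isomorphism. Hence $v$
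determines $A$ up to $\Z$-equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that the weights of $A$ and $A'$ satisfy the same relations.
By~\eqref{eq:relation}, applied to the three coordinates, there is an integer
affine map with $p_i\mapsto p_i'$ for all $i$, and another with
$p_i'\mapsto p_i$. They are inverse to each other, since $A$ and $A'$ affinely
span $\R^3$.

(2) and (3) Let $B\subset A$. The quotient of $\Gamma$ by the weights of the
points outside $B$ is the cokernel of the map $\Z^4\to\Z^B$ whose matrix has rows
$(1,p)$, $p\in B$. For $B=A\setminus\{p_i\}$ this matrix has determinant
$\pm v_i$. For $|B|=3$ the map is onto if and only if the rows are part of a
basis of $\Z^4$, that is, if and only if $B$ spans a unimodular triangle.

(4) The group $\Gamma$ has rank one, so the kernel of $\deg$ is finite. It
therefore embeds in $\Gamma/\gen{g_i}$ whenever $v_i\neq0$, and by (2) its order
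divides $\gcd(v)$. The image of $\deg$ is $\gcd(v)\Z$.
\end{proof}

\subsection{White's theorem}

We say that a lattice tetrahedron \emph{splits} if some integer functional $f$
equals $0$ on two of its vertices and $1$ on the other two. Replacing $f$ by
$1-f$ if needed, we can make it vanish at any chosen vertex. So,
by~\eqref{eq:relation}, if $v_i\ne0$ and $l\neq i$ is any fixed index, then
\begin{equation}
\label{eq:split}
T_i \text{ splits}\iff
g_i \text{ divides } g_j+g_k \text{ for some distinct } j,k\notin\{i,l\}.
\end{equation}
A \emph{shear} is a map $(x,y,z)\mapsto(x+mz,\,y+nz,\,z)$ with $m,n\in\Z$.

\begin{theorem}[White~\cite{White}]
\label{thm:white}
Every empty tetrahedron $T$ splits.
\end{theorem}

\begin{proof}
We use induction on the normalized volume $q$ of $T$. The case $q=1$ is clear,
so let $q>1$. The facets of $T$ are unimodular, so after a change of coordinates
and a shear its vertices are
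\[
p_1=(1,0,0),\quad p_2=(0,1,0),\quad p_3=(0,0,0),\quad p_4=(a,b,q),
\]
with $1\le a,b\le q$. Put $c:=q+1-a-b$. Then $c\geq1$, since otherwise
\[
(1,1,1)=\tfrac1q\big((q-a)p_1+(q-b)p_2-c\,p_3+p_4\big)
\]
would be a convex combination of the vertices.

Now add the point $p_0=(0,0,-1)$, so that $T=T_0$ and $T_4$ has volume one. The
identity $qp_0+p_4=ap_1+bp_2+cp_3$ shows that $v=(-q,a,b,c,-1)$ and that the
segment $p_0p_4$ crosses the interior of the triangle $p_1p_2p_3$. Hence
$\conv A=T_0\cup T_4$ is an empty polytope with five vertices, and all the
triangles and tetrahedra they span are empty. By Lemma~\ref{lemma:gale} we may
take $\Gamma=\Z$ and $g_i=v_i$, and $a,b,c$ are pairwise coprime. They are
smaller than $q$, so $T_1$, $T_2$ and $T_3$ split by induction.

Relabel $p_1,p_2,p_3$ so that $a\le b\le c$. If $a=1$, then $g_1+g_4=0$ and
$T_0$ splits. Otherwise $1<a<b<c$, and we apply~\eqref{eq:split} with $l=0$.
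Since $T_3$ splits, $c$ divides $a+b$, $a-1$ or $b-1$, which forces $c=a+b$.
Since $T_2$ splits, $b$ divides $a+c$, $a-1$ or $c-1$, so it divides $2a$ or
$a-1$. Both are impossible, because $b>a>1$ and $\gcd(a,b)=1$.
\end{proof}

\section{A structure theorem for signatures \texorpdfstring{$(k,1)$}{(k,1)}}
\label{sec:structure}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
The point $p_0$ lies in the tetrahedron $T_0=\conv A$ and subdivides it into the
tetrahedra $T_i$ with $v_i>0$. So $\conv A$ has size five if and only if all of
these are empty. Condition (G) says that their facets through $p_0$ are empty,
by Lemma~\ref{lemma:gale}(3). Condition (D) says that they split,
by~\eqref{eq:split}. Hence both conditions are necessary, by
Theorem~\ref{thm:white}. They are sufficient because the lattice points of a
tetrahedron that splits lie on two of its edges, and every edge of $T_i$ lies in
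a facet through $p_0$.
\end{proof}

When working with (G) and (D), we write $\alpha,\beta,\gamma,\delta$ for the
weights $g_1,\dots,g_4$ in some order, and $a,b,c,d$ for their degrees. By (G)
and Lemma~\ref{lemma:gale}(2), \emph{if $d>0$ then $\Gamma/\gen\delta$ is cyclic
of order $d$, and each of $\alpha,\beta,\gamma$ generates it}. The same holds
with the roles permuted. This has two consequences.

\begin{lemma}
\label{lemma:sum}
Assume {\rm(G)} and {\rm(D)}. If $\delta=\alpha+\beta$ and $b>0$, then $\beta$
divides $\alpha+\gamma$.
\end{lemma}

\begin{proof}
Modulo $\beta$ we have $\delta\equiv\alpha$, so (D) gives
$\alpha+\gamma\equiv0$ or $2\alpha\equiv0$. In the second case
$\Gamma/\gen\beta$ has order at most two. Its generators $\alpha$ and $\gamma$
then coincide, and again $\alpha+\gamma\equiv0$.
\end{proof}

\begin{lemma}
\label{lemma:equal}
Assume {\rm(G)}. Suppose that $q:=d$ is the largest of $a,b,c,d$, and that one of
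$a,b,c$ lies in $\{0,q\}$. Then all three do, and $K:=\ker(\deg)$ is cyclic of
order $q$. Each weight of degree $0$ generates $K$, and so does the difference of
any two weights of degree $q$.
\end{lemma}

\begin{proof}
By (G) we have $\deg(\Gamma)=q\Z$. This gives the first claim, and also
$\Gamma=\gen\delta\oplus K$. Thus $K\cong\Gamma/\gen\delta$ has order $q$. It is
generated by $\alpha$ if $a=0$, and by $\alpha-\delta$ if $a=q$. Here $\delta$ can
be any weight of degree $q$, and $\alpha$ any of the other three.
\end{proof}

\section{Classification by signature}
\label{sec:classification}

Let $P$ be a $3$-polytope of size five and let $A=P\cap\Z^3$. In
Sections~\ref{sec:empty}--\ref{sec:symmetric} we find all the possibilities for
$A$, or for its Gale group and weights. In Section~\ref{sec:table} we match them
with Table~\ref{table}. All statements are up to reordering the points.

\subsection{Polytopes with five vertices}
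\label{sec:empty}

\begin{theorem}
\label{thm:convex}
\leavevmode
\begin{enumerate}
\item In signature $(2,2)$, $P$ is $\Z$-equivalent to the first polytope of
Table~\ref{table}.
\item In signature $(3,2)$, $v=(-a-b,a,b,1,-1)$ with $0<a\le b$ and
$\gcd(a,b)=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
In both cases all five points are vertices, so the triangles and tetrahedra they
span are empty.

(1) Four of the points form a convex quadrilateral whose four triangles are
unimodular, so we may take it to be $[0,1]^2\times\{0\}$. After a reflection and
a shear, the fifth point is $(-a,-b,q)$ with $0\le a,b<q$. The section of $P$ at
height $z=1$ is
$\frac1q\big([-a,\,q-1-a]\times[-b,\,q-1-b]\big)$, which contains $(0,0)$. So the
fifth point is $(0,0,1)$.

(2) Let $v_0\le v_4<0$. By Theorem~\ref{thm:white} and~\eqref{eq:split} with
$l=4$, we may assume that $g_0$ divides $g_1+g_2$. Since
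$0<v_1+v_2<|v_0|+|v_4|\le2|v_0|$, we get $g_1+g_2=-g_0$, and hence $g_4=-g_3$.
Any two weights generate $\Gamma$, by Lemma~\ref{lemma:gale}(3). So $g_3$ alone
generates it, and $v_3=1$ by Lemma~\ref{lemma:gale}(2). Finally,
$\gcd(v_1,v_2)=1$ because $g_1$ and $g_2$ generate $\Gamma$.
\end{proof}

In the remaining signatures we take $v_0<0\le v_1,\dots,v_4$, so that (G) and (D)
hold.

\subsection{Configurations of signatures
\texorpdfstring{$(2,1)$ and $(3,1)$}{(2,1) and (3,1)}}

Here some weight has degree zero, so Lemma~\ref{lemma:equal} applies.

\begin{theorem}
\label{thm:21}
In signature $(2,1)$, $P$ is $\Z$-equivalent to a polytope in the third row of
Table~\ref{table}.
\end{theorem}

\begin{proof}
Let $a=c=0$ and $b=d=q$. Comparing degrees in (D) for $\delta$, we get
$\alpha+\gamma=0$ or, after possibly exchanging $\alpha$ and $\gamma$,
$\delta=\alpha+\beta$. In the second case $\beta$ divides $\alpha+\gamma$ by
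Lemma~\ref{lemma:sum}, so again $\alpha+\gamma=0$.

By~\eqref{eq:relation}, some integer functional equals $0$ on the three collinear
points of $A$ and $1$ on the other two. Taking it as the coordinate $z$, we may
assume that the points are $(0,0,0)$, $(\pm1,0,0)$, $(0,0,1)$ and $(p,q,1)$. The
edge at height one is empty, so $\gcd(p,q)=1$. A map
$(x,y,z)\mapsto(\pm x+my,y,z)$ with $m\in\Z$ achieves $0\le p\le q/2$.
\end{proof}

\begin{theorem}
\label{thm:31}
In signature $(3,1)$, either $v=(-3,1,1,1,0)$ or
\begin{equation}
\label{eq:three}
\Gamma=\Z\oplus\Z/3\Z,\qquad
g_1,\dots,g_4=(1,2),\ (1,1),\ (1,0),\ (0,1).
\end{equation}
\end{theorem}

\begin{proof}
Let $a=0$ and $b=c=d=q$. Suppose first that one of $\beta,\gamma,\delta$ equals
$\alpha$ plus another, say $\delta=\alpha+\beta$. Lemma~\ref{lemma:sum} and a
comparison of degrees give $\beta=\alpha+\gamma$, and in the same way
$\gamma=\alpha+\delta$. Adding the three equations yields $3\alpha=0$. If there
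is no such relation, (D) gives $2\beta=\gamma+\delta$ and $2\gamma=\beta+\delta$,
so $3(\beta-\gamma)=0$.

In both cases a generator of $K$ is killed by $3$, so $q\in\{1,3\}$. If $q=3$,
then $\Gamma=\gen\delta\oplus\gen\alpha$ and $\beta,\gamma,\delta$ are the three
elements of $\delta+\gen\alpha$. This is~\eqref{eq:three}.
\end{proof}

\subsection{Configurations of signature \texorpdfstring{$(4,1)$}{(4,1)} with
unequal volumes}

\begin{theorem}
\label{thm:41}
In signature $(4,1)$, if $v_1,\dots,v_4$ are not all equal then they form one of
the quadruples
\begin{equation}
\label{eq:six}
\begin{gathered}
(1,1,1,2),\quad (1,1,2,3),\quad (1,2,3,5),\\
(1,3,4,5),\quad (2,3,5,7),\quad (3,4,5,7).
\end{gathered}
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma:equal} the largest degree is attained only once, say
$d>a,b,c$. A sum of two of $\alpha,\beta,\gamma$ has degree strictly between $0$
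and $2d$, so by (D) we may assume that $\delta=\alpha+\beta$, with $a\le b$. By
Lemma~\ref{lemma:sum}, used twice, $\alpha$ divides $\beta+\gamma$ and
\[
\alpha+\gamma=k\beta
\]
for some integer $k$. Since $0<a+c<a+d=2a+b\le3b$, we have $k\in\{1,2\}$. We now
reduce modulo $\alpha$ and modulo $\gamma$. Both quotients are generated by
$\beta$.
\begin{itemize}
\item Modulo $\alpha$ we have $0\equiv\beta+\gamma\equiv(k+1)\beta$. So $a$
divides the prime $k+1$.
\item Modulo $\gamma$ the elements $\alpha\equiv k\beta$ and
$\delta\equiv(k+1)\beta$ are generators, so $c$ is coprime to $k(k+1)$. By (D),
$c$ divides $k+1$, $k+2$ or $2k+1$. Hence $c\in\{1,3\}$ if $k=1$, and
$c\in\{1,5\}$ if $k=2$.
\end{itemize}
As $b=(a+c)/k$ and $d=a+b$, the quadruple $(a,b,c,d)$ is among the following:
\[
\begin{array}{c|cccc}
(a,c) & (1,1) & (k+1,\,1) & (1,\,2k+1) & (k+1,\,2k+1)\\
\hline
k=1 & (1,2,1,3) & (2,3,1,5) & (1,4,3,5) & (2,5,3,7)\\
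k=2 & (1,1,1,2) & (3,2,1,5) & (1,3,5,4) & (3,4,5,7)
\end{array}
\]
Up to order, these are exactly the quadruples in~\eqref{eq:six}.
\end{proof}

\subsection{Configurations of signature \texorpdfstring{$(4,1)$}{(4,1)} with
equal volumes}
\label{sec:symmetric}

\begin{theorem}
\label{thm:symmetric}
If $v=(-4q,q,q,q,q)$, then either $q=1$ or
\begin{equation}
\label{eq:five}
\Gamma=\Z\oplus\Z/5\Z,\qquad
g_1,\dots,g_4=(1,2),\ (1,1),\ (1,-1),\ (1,0).
\end{equation}
\end{theorem}

\begin{proof}
Let $q>1$. By (D), twice each of the four weights is the sum of two others. Say
$2\delta=\alpha+\beta$. By Lemma~\ref{lemma:equal}, $\tau:=\beta-\delta$
generates $K\cong\Z/q\Z$, so for some integer $k$
\[
\alpha=\delta-\tau,\qquad \beta=\delta+\tau,\qquad \gamma=\delta+k\tau .
\]
The same lemma says that the differences of $-1,0,1,k$ are units modulo $q$. So
these four numbers are distinct modulo each prime factor of $q$, and therefore
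$q$ is coprime to $6$.

Condition (D) for $\beta$ says that $2$ is congruent to $-1$, $k$ or $k-1$
modulo $q$. The first is impossible, so $k\equiv2$ or $3$. Symmetrically, (D) for
$\alpha$ gives $k\equiv-2$ or $-3$. Hence $q$ divides $4$, $5$ or $6$, so $q=5$
and $k\equiv\pm2$. Exchanging $\alpha$ and $\beta$ changes the sign of $k$, so we
may take $k=2$. Since $\Gamma=\gen\delta\oplus\gen\tau$, this
is~\eqref{eq:five}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:table}

In each row of Table~\ref{table}, substitution shows that the vector displayed is
an affine dependence of the five points. It is correctly scaled, since one of its
non-zero entries is: in signatures $(3,2)$ and $(4,1)$ we have
$|v_4|=|\det(p_1,p_2,p_3)|$, and in the others $|v_3|=|\det(p_1,p_2,p_4)|$. So it
is the volume vector.

\smallskip
\emph{The table is complete.} In the rows $(-9,3,3,3,0)$ and $(-20,5,5,5,5)$ the
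coordinates give, respectively, the defining relations
\begin{align*}
g_1&=g_3-g_4, & g_2&=g_3-2g_4, & 3g_4&=0;\\
g_1&=3g_4-2g_3, & g_2&=2g_4-g_3, & 5(g_4-g_3)&=0.
\end{align*}
So their Gale groups and weights are~\eqref{eq:three} and~\eqref{eq:five}. Every
other outcome of Theorems~\ref{thm:convex}--\ref{thm:symmetric} is either a
polytope of the table, or a volume vector of the table with $\gcd(v)=1$. By
Lemma~\ref{lemma:gale}(1) and (4), $P$ is $\Z$-equivalent to a polytope of the
table.

\smallskip
\emph{Sizes.} The polytopes in the first four rows lie between the planes $z=0$
and $z=1$, and their faces in these planes visibly contain five lattice points in
all. For the other nine we check (G) and (D). In~\eqref{eq:three}
and~\eqref{eq:five}, (G) holds because the weights are distinct and $3$ and $5$
are prime. In~\eqref{eq:three}, each of $g_1,g_2,g_3$ is $g_4$ plus another.
In~\eqref{eq:five},
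\[
2g_1=g_3+g_4,\quad 2g_2=g_1+g_4,\quad 2g_3=g_1+g_2,\quad 2g_4=g_2+g_3 .
\]
In the remaining seven rows $\Gamma=\Z$, and the weights are $(1,1,1,1)$ or one
of the quadruples~\eqref{eq:six}. In each of these the entries are pairwise
coprime, and each entry divides the sum of two others.

\smallskip
\emph{Widths.} The first four rows have width one with respect to $z$. Suppose
that an integer functional $f$ maps one of the other nine polytopes onto $[0,1]$.
A lattice point cannot take a value strictly between $0$ and $1$, so $f$ is
constant on each face with a lattice point in its relative interior. In signature
$(4,1)$ this makes $f$ constant. In the row $(-9,3,3,3,0)$ it gives $f=mz+n$,
whose image has length $3|m|\ne1$. So all nine have width at least two. Width two
is attained by $x$ in the row $(-9,3,3,3,0)$, by $z$ in the next six rows, and by
$x-z$ in the last two.

\smallskip
\emph{No class is repeated.} The volume vector, up to order and sign, is an
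invariant. It determines the row and all the parameters except $p$ in signature
$(2,1)$. In that row, let $e=\pm(1,0,0)$ be a primitive vector along the three
collinear points, and let $u=\pm(p,q,0)$ be the difference of the other two
points. The condition $u\equiv\pm me\pmod{q\Z^3}$ on an integer $m$ is invariant
under $\Z$-equivalence, and it holds exactly when $m\equiv\pm p\pmod q$. This
determines $p$ in the range $0\le p\le q/2$.
\qed

\end{document}
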